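\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Od}{\Omega_\downarrow}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Ground States in the Spin Boson Model\\ up to the Critical Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the massless spin boson model without infrared regularization. We prove that its ground state and ground state energy are analytic functions of the coupling constant on the entire interval $(-\lambda_c,\lambda_c)$ on which the associated Ising model has finite susceptibility, and that there is no ground state for $|\lambda|>\lambda_c$. The only assumption on the form factor is the one commonly used to define the Hamiltonian. If the infrared singularity is milder than this by any positive power, there is no ground state at $\lambda_c$ either, so that the ground state is analytic wherever it exists. We also give a logarithmic form factor for which a ground state does exist at $\lambda_c$. The analyticity proof transports a zero-free region of the partition function along a heat flow in the external field.
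\end{abstract}

\section{Introduction}
\label{sec:int}

In the spin boson model a two level system interacts linearly with a quantized Bose field. When the bosons are massless, the bottom of the spectrum is the edge of a continuum. Analytic perturbation theory then gives neither the existence of a ground state nor its regularity in the coupling constant $\lambda$. Hasler and Herbst \cite{HH11} used operator theoretic renormalization to show that for sufficiently small $\lambda$ a ground state exists and is analytic in $\lambda$, even in the absence of an infrared regularization. In this paper we remove the smallness assumption.

The question of existence has seen much progress since \cite{HH11}. A second proof for weak coupling was given in \cite{BBKM17}. Hasler, Hinrichs and Siebert \cite{HHS21,HHS22a,HHS22b} derived existence from a bound on the susceptibility of a continuum Ising model. They obtained the explicit range $|\lambda|<5^{-1/2}\|\omega^{-1/2}v\|^{-1}$, where $v$ is the form factor and $\omega$ the dispersion relation. Betz, Hinrichs, Kraft and Polzer \cite{BHKP25} proved that a single threshold separates existence from absence of a ground state, and that it is finite for the usual infrared divergent form factors. They left open whether this threshold is the point where the susceptibility diverges, and whether a ground state exists at the threshold itself. Analyticity has, to our knowledge, been established only for weak coupling: for the ground state in \cite{GH09,HH11}, and for the energy, under weaker assumptions on $v$, by Abdesselam \cite{A11}.

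Our first and main result is that the ground state, its energy and its eigenprojection are analytic in a complex neighborhood of the whole interval $(-\lambda_c,\lambda_c)$ on which the susceptibility is finite. We assume only that $v$ and $\omega^{-1/2}v$ are square integrable. For infrared regular form factors the interval is the real line.

Our second result is that there is no ground state for $|\lambda|>\lambda_c$. The interval of analyticity is therefore optimal, and the threshold of \cite{BHKP25} equals $\lambda_c$.

Our third result concerns the critical coupling. There is no ground state at $\lambda_c$ if $\omega^{-1/2-\alpha}v$ is square integrable for some $\alpha>0$, which covers all form factors treated in \cite{HH11}. This hypothesis cannot simply be dropped: we exhibit a form factor for which $\lambda_c$ is finite and a ground state exists at $\lambda_c$. In the Ohmic case the critical point has been studied from other sides. Spohn \cite{Sp89} showed that the boson number of thermal ground states diverges there, and the size of the jump of the magnetization is the subject of \cite{B26}.

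We now describe the proofs. They use the Feynman--Kac representation of the model as a long range Ising model on $\R$, see \cite{EL74,SD85,Sp89,HHL14}. For analyticity we have to exclude complex zeros of the partition function near every subcritical coupling. For lattice models of finite range this was done by Ott \cite{O20} by means of exponential mixing, which is not available here because the interaction is merely integrable. Instead, we put the complex part of the interaction in first, as a small perturbation of the free spin in an arbitrary real external field. We then switch on the real interaction, which is a heat flow in the field. A maximum principle shows that a zero-free tube around the real fields persists under this flow, and that its width shrinks at a rate given by the imaginary part of the magnetization. This rate is controlled by the susceptibility, thanks to a correlation inequality of Ding, Song and Sun \cite{DSS23}. The idea of combining their inequality with this flow, known as the Polchinski flow, is due to Bauerschmidt and Dagallier \cite{BD24}, who used it for real fields to prove log-Sobolev inequalities.

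For the other two results we show that the existence of a ground state implies a finite volume criterion of Simon's type \cite{S80} for finite susceptibility. Such criteria also underlie the proof in \cite{DT16} of the sharpness theorem \cite{ABF87} for lattice models. To verify the criterion we use an infrared bound in the manner of \cite{FSS76}, and the fact that in a Fock space vector a very soft field mode has the same distribution as in the vacuum.

\section{Model and Statement of Results}
\label{sec:mod}

Let $\FF$ be the symmetric Fock space over $\hh=L^2(\R^3)$, with vacuum $\Omega$. Put $\omega(k)=|k|$, $H_f=d\Gamma(\omega)$ and $\Phi(v)=a^*(v)+a(v)$. Scalar products are antilinear in the first argument. On $\C^2\otimes\FF$ we consider
\begin{equation*}
H_\lambda:=H_0+\lambda\,\sigma_x\otimes\Phi(v),\qquad H_0:=(\sigma_z+1)\otimes1+1\otimes H_f,\qquad\lambda\in\C,
\end{equation*}
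where $\sigma_x,\sigma_z$ are Pauli matrices. The ground state of $H_0$ is $\Od:=\binom01\otimes\Omega$. The following hypothesis is in force throughout.

\medskip
\noindent(H0)\quad $v\in\hh\setminus\{0\}$ and $\kappa:=\|\omega^{-1/2}v\|^2<\infty$.
\medskip

\noindent We have $\|\Phi(v)(H_f+1)^{-1/2}\|\le\|v\|+2\|\omega^{-1/2}v\|$. Hence $H_\lambda$ is closed on $D(H_0)$ and $H_\lambda^*=H_{\bar\lambda}$. For real $\lambda$ we say that $H_\lambda$ has a ground state if $\inf\sigma(H_\lambda)$ is an eigenvalue.

To define the critical coupling, let $(X_t)_{t\in\R}$ be the stationary Markov process on $\{\pm1\}$ which jumps at rate one, and let $\EE$ be its expectation. Set
$$
g(t):=\langle v,e^{-|t|\omega}v\rangle .
$$
This function is continuous, strictly positive, positive definite and decreasing in $|t|$. Moreover $\int_0^\infty g=\kappa$, and so $tg(t)\le\kappa$. For real $\lambda$ we write $\beta=\lambda^2$ and denote by $\langle\,\cdot\,\rangle_T$ the expectation with respect to the normalized weight
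\begin{equation}\label{eq:weight}
\exp\Big(\frac\beta2\iint_{[-T,T]^2}g(s-t)X_sX_t\,ds\,dt\Big).
\end{equation}
The two point function, the susceptibility and the critical coupling are
\begin{gather*}
G_\lambda(t):=\lim_{T\to\infty}\langle X_0X_t\rangle_T,\qquad\chi(\lambda):=\int_\R G_\lambda(t)\,dt,\\
\lambda_c:=\sup\{\lambda\ge0\mid\chi(\lambda)<\infty\}.
\end{gather*}
The limit exists by monotonicity, see Section \ref{sec:isi}.

\begin{theorem}\label{thm:main1}
Assume (H0). Then $(2\kappa)^{-1/2}\le\lambda_c\le\infty$, and the following holds.
\begin{itemize}
\item[(a)] There is a connected open set $U\subset\C$, containing $(-\lambda_c,\lambda_c)$ and invariant under complex conjugation, such that for $\lambda\in U$ the operator $H_\lambda$ has an eigenvalue $E(\lambda)$ with eigenvector $\psi(\lambda)$ and rank one eigenprojection $P(\lambda)$, where
\begin{itemize}
\item[(i)] for $\lambda\in(-\lambda_c,\lambda_c)$, $E(\lambda)=\inf\sigma(H_\lambda)$ and this eigenvalue is simple,
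\item[(ii)] $E$ and $\psi$ are analytic on $U$, and $\langle\Od,\psi(\lambda)\rangle=1$,
\item[(iii)] $P$ is analytic on $U$, and $P(\lambda)^*=P(\bar\lambda)$.
\end{itemize}
\item[(b)] If $\lambda\in\R$ and $|\lambda|>\lambda_c$, then $H_\lambda$ has no ground state.
\end{itemize}
\end{theorem}

To decide what happens at $\lambda_c$ we use a slightly stronger infrared condition.

\medskip
\noindent(H1)\quad $\omega^{-1/2-\alpha}v\in\hh$ for some $\alpha>0$.

\begin{theorem}\label{thm:main2}
\begin{itemize}
\item[(a)] Assume (H0), (H1) and $\lambda_c<\infty$. Then $H_{\pm\lambda_c}$ has no ground state.
\item[(b)] Let $v(k)=(|k|\log(1/|k|))^{-1}$ for $|k|<1/2$, and $v(k)=0$ otherwise. Then (H0) holds, $\lambda_c<\infty$, and $H_{\pm\lambda_c}$ has a ground state.
\end{itemize}
\end{theorem}

The model of \cite{HH11} corresponds to $v=f/(4\pi\sqrt\omega)$ with $f\in L^2\cap L^\infty$, $f\ne0$. Such $v$ satisfy (H0) and (H1). Theorem 1 of \cite{HH11} is the statement of Theorem \ref{thm:main1}(a) with $U$ replaced by a small disc around the origin. For these form factors, and more generally, we obtain the following.

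\begin{corollary}\label{cor:main}
Assume (H0) and (H1), and let $\lambda\in\R$. Then $H_\lambda$ has a ground state if and only if $\chi(\lambda)<\infty$. The set of these $\lambda$ is the open interval $(-\lambda_c,\lambda_c)$, and the ground state and its energy are analytic on all of it. If $v/\omega\in\hh$, then $\lambda_c=\infty$.
\end{corollary}

\begin{remark}
It is shown in \cite{BHKP25} that there is no ground state at large coupling if $g(t)\ge c(1+t^2)^{-1}$ for some $c>0$. In particular $\lambda_c<\infty$ if $|f|$ is bounded away from zero near $k=0$. We do not claim that $U$ contains the disc of radius $\lambda_c$. The width of $U$ which our proof provides tends to zero at $\pm\lambda_c$.
\end{remark}

The paper is organized as follows. Section \ref{sec:isi} collects the facts about the Ising model which we need. Section \ref{sec:zer} establishes the zero-free region, and Section \ref{sec:con} uses it to construct the analytic eigenvector. In Section \ref{sec:inf} we derive two bounds on $G_\lambda$ from the existence of a ground state. In Section \ref{sec:fin} we feed them into a finite volume criterion. The results stated above are proven in Section \ref{sec:pro}. Two appendices contain the Feynman--Kac formula and a polymer estimate.

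\section{The Associated Ising Model}
\label{sec:isi}

Let $Z_T(\lambda):=\langle\Od,e^{-TH_\lambda}\Od\rangle$. We quote the following criterion. Simplicity is Theorem 3 of \cite{HH11}, and the other statements are in Sections 2.3 and 3 of \cite{BHKP25}; see also \cite{HP25}.

\begin{proposition}\label{prop:overlap}
Let $\lambda\in\R$, $E=\inf\sigma(H_\lambda)$ and $\rho(\lambda):=\|1_{\{E\}}(H_\lambda)\Od\|^2$. Then $\rho(\lambda)=\lim_{T\to\infty}Z_T(\lambda)^2/Z_{2T}(\lambda)$. The operator $H_\lambda$ has a ground state if and only if $\rho(\lambda)>0$, and in that case $E$ is a simple eigenvalue.
\end{proposition}

We need the Feynman--Kac formula \cite{HHL14,HHS22b} with piecewise constant coefficients. A derivation is included in Appendix A.

\begin{lemma}\label{lem:fk}
Let $t_0<\dots<t_n$, and let $u,w,b$ be real functions with constant values $u_j,w_j,b_j$ on $[t_{j-1},t_j)$. Put
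$$
H^{(j)}=H_0+(u_j\sigma_x+w_j)\otimes\Phi(v)+b_j\sigma_x\otimes1,\qquad Y_t=u(t)X_t+w(t).
$$
Then, with all integrals over $[t_0,t_n]$,
\begin{multline*}
\big\langle\Od,e^{-(t_1-t_0)H^{(1)}}\cdots e^{-(t_n-t_{n-1})H^{(n)}}\Od\big\rangle\\
=\EE\exp\Big(\frac12\iint g(s-t)Y_sY_t\,ds\,dt-\int b(t)X_t\,dt\Big).
\end{multline*}
Inserting $\sigma_x$ at the time $t_j$ on the left produces a factor $X_{t_j}$ under the expectation. If $\zeta\in\hh$ and $q(t)=\langle\zeta,e^{-|t|\omega}v\rangle$ is real, then inserting $e^{i\Phi(\zeta)}$ at a time $t_j=0$ produces the factor $\exp(-\|\zeta\|^2/2-i\int q(t)Y_t\,dt)$.
\end{lemma}

In particular $Z_{2T}(\lambda)$ is the expectation of \eqref{eq:weight}.

Next we recall three correlation inequalities. Consider finitely many spins $X_x=\pm1$ with nonnegative pair couplings. Let $\langle\,\cdot\,\rangle_a$ be the Gibbs expectation in a real external field $a=(a_x)$, and let $\langle\,\cdot\,\rangle$ be the one in zero field.
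\begin{itemize}
\item[(I1)] $\langle X_{x_1}\cdots X_{x_n}\rangle$ is nonnegative and nondecreasing in the couplings (Griffiths' inequalities, see \cite{FV17}).
\item[(I2)] For any four sites, not necessarily distinct \cite{L74},
$$
\langle X_1X_2X_3X_4\rangle\le\langle X_1X_2\rangle\langle X_3X_4\rangle+\langle X_1X_3\rangle\langle X_2X_4\rangle+\langle X_1X_4\rangle\langle X_2X_3\rangle .
$$
\item[(I3)] For every real field $a$, of arbitrary signs,
$$
0\le\langle X_xX_y\rangle_a-\langle X_x\rangle_a\langle X_y\rangle_a\le\langle X_xX_y\rangle .
$$
The first inequality is the FKG inequality. The second is \cite[Corollary 1.3]{DSS23}.
\end{itemize}

As in \cite{SD85,HHS22a}, we apply them through a lattice approximation. Let $1/\epsilon\in\N$ and $\Lambda=\epsilon\Z\cap[-T,T]$. Under $\EE$ the spins $(X_x)_{x\in\Lambda}$ form a nearest neighbor ferromagnet whose coupling $I$ is given by $\tanh I=e^{-2\epsilon}$. For vectors and matrices indexed by $\Lambda$ we write
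$$
(a,b):=\epsilon\sum_xa_xb_x,\qquad(Ka)_x:=\epsilon\sum_yK_{xy}a_y .
$$
Since $g$ is decreasing,
\begin{equation}\label{eq:gamma}
\max_x\ \epsilon\sum_yg(x-y)\le\gamma:=2\kappa+g(0).
\end{equation}
Let $G_\Lambda(x,y)$ be the two point function for the weight $\exp(\frac\beta2(X,gX))$, where $g_{xy}=g(x-y)$. Let $G_T(s,t)=\langle X_sX_t\rangle_T$, which is continuous. Set
$$
\chi_\Lambda:=\max_x\ \epsilon\sum_yG_\Lambda(x,y),\qquad\chi_T:=\max_s\int_{-T}^TG_T(s,t)\,dt .
$$
For fixed $T$ and $\epsilon\to0$, the lattice weight converges boundedly and almost surely to \eqref{eq:weight}. Hence $\max_{x,y}|G_\Lambda(x,y)-G_T(x,y)|\to0$ and $\chi_\Lambda\to\chi_T$.

The same approximation works on any interval and for the kernels $g^u$ introduced below, so (I1) and (I2) hold in the continuum. By (I1) the two point function increases with $|\lambda|$ and with the interval. Its limit is therefore translation invariant, and
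\begin{equation}\label{eq:mono}
e^{-2|s-t|}\le G_T(s,t)\uparrow G_\lambda(s-t),\qquad\chi_T\uparrow\chi(\lambda)\qquad(T\to\infty).
\end{equation}

For $u\in[0,1]$ let $g^u(s,t):=u\,g(s-t)$ if exactly one of $s,t$ is negative, and $g^u(s,t):=g(s-t)$ otherwise. This kernel is a convex combination of $g$ and its block diagonal part, so it is positive semidefinite. At $u=0$ the partition function is a product of a left and a right factor. Indeed, a function of the path on an interval which is even under $X\to-X$ depends only on the jumps in that interval, and the jumps form a Poisson process.

Estimates of the following kind appear in \cite{SD85,BHKP25,HP25}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] $\chi(\lambda)<\infty$ if and only if $|\lambda|<\lambda_c$, and $\lambda_c^2\ge1/(2\kappa)$.
\item[(b)] For real $\lambda$ and all $T$,
$$
\log\frac{Z_{2T}(\lambda)}{Z_T(\lambda)^2}\le\beta\int_0^\infty t\,g(t)G_\lambda(t)\,dt .
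$$
In particular, $H_\lambda$ has a ground state if $|\lambda|<\lambda_c$ or if $v/\omega\in\hh$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By (I2), $\partial_\beta G_T(s,t)\le\iint G_T(s,x)g(x-y)G_T(y,t)\,dx\,dy$. Regarding $\chi_T$ and $\chi$ as functions of $\beta$, we get $\chi_T(\beta')\le\chi_T(\beta)+2\kappa\int_\beta^{\beta'}\chi_T^2$ for $\beta'>\beta$. We solve this inequality and let $T\to\infty$. This gives
$$
\chi(\beta')\le\frac{\chi(\beta)}{1-2\kappa(\beta'-\beta)\chi(\beta)}
$$
as long as the denominator is positive. Since $\chi$ is nondecreasing in $\beta$ and $\chi(0)=1$, (a) follows.

(b) Replace $g$ by $g^u$ in \eqref{eq:weight}. The expectation is $Z_T^2$ for $u=0$ and $Z_{2T}$ for $u=1$. By (I1) its logarithmic derivative in $u$ is at most $\beta\int_{-\infty}^0\int_0^\infty g(t-s)G_\lambda(t-s)\,dt\,ds$, which is the asserted bound. This bound is at most $\beta\kappa\chi(\lambda)$, and also at most $\beta\|v/\omega\|^2$. The last claim now follows from Proposition \ref{prop:overlap}.
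\end{proof}

\section{Absence of Zeros}
\label{sec:zer}

In this section we fix a real $\lambda$ with $\chi:=\chi(\lambda)<\infty$. We let $T\in4\N$, and we take $\epsilon$ so small, depending on $T$, that $\chi_\Lambda\le\chi+1$. We also fix a real positive semidefinite matrix $J$ with
\begin{equation}\label{eq:J}
0\le J_{xy}\le\beta g(x-y),\qquad x,y\in\Lambda .
\end{equation}
For $s\ge0$, $h\in\C^\Lambda$ and a complex symmetric matrix $K$, define
$$
F(s,h,K):=\EE\exp\Big((h,X)+\frac12\big(X,(sJ+K)X\big)\Big).
$$
Where $F\neq0$, we denote the corresponding normalized complex expectation by $\langle\,\cdot\,\rangle_{s,h,K}$ and put $m_x(s,h,K):=\langle X_x\rangle_{s,h,K}$. With $\partial_x=\partial/\partial h_x$ we have
\begin{equation}\label{eq:der}
\partial_xF=\epsilon\,m_xF,\qquad\partial_ym_x=\epsilon\big(\langle X_xX_y\rangle_{s,h,K}-m_xm_y\big).
\end{equation}
Set
$$
\TT_r:=\{h\in\C^\Lambda\mid\|\im h\|_\infty<r\},\qquad|K|_g:=\max_{x,y}\frac{|K_{xy}|}{g(x-y)},\qquad M:=2400 .
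$$
Note that the real part of $h\in\TT_r$ is unrestricted. We say that $A(s,r)$ holds if $F(s,h,K)\ne0$ and $|m_x(s,h,K)|\le M$ for all $x\in\Lambda$, $h\in\TT_r$ and $|K|_g<r$.

\begin{theorem}\label{thm:zero}
There is an $r>0$, depending only on $\beta$, $\gamma$ and $\chi$, such that $A(1,r)$ holds. Moreover, for $|K|_g<r$ and $x\in\Lambda$,
\begin{equation}\label{eq:complexchi}
\epsilon\sum_y\big|\langle X_xX_y\rangle_{1,0,K}\big|\le M/r .
\end{equation}
\end{theorem}

The point is that $r$ does not depend on $T$, $\epsilon$ or $J$. The proof needs two lemmas. The first provides the initial condition.

\begin{lemma}\label{lem:start}
$A(0,r_0)$ holds with $r_0=(9600(1+\gamma))^{-1}$.
\end{lemma}
\begin{proof}
Write $h=a+ib$ with $a,b$ real. We first represent the nearest neighbor chain in the field $a$ as a small perturbation of a product measure.

Suppose a spin in a real field $c$ is coupled to its two neighbors with strengths $I,I'\ge0$. Summing it out changes the fields at the neighbors and couples them with a strength $I''$ given by
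$$
e^{4I''}=\frac{\cosh2(I+I')+\cosh2c}{\cosh2(I-I')+\cosh2c}.
$$
The right side lies between $1$ and its value at $c=0$. Thus $0\le\tanh I''\le\tanh I\tanh I'$. We sum out all spins except $S_n:=X_{4n}$, $|n|\le T/4$. The law of $(S_n)$ is then proportional to $\exp(\sum_nI_nS_nS_{n+1})\prod_np_n(S_n)$, with probability distributions $p_n$ and $0\le\tanh I_n\le e^{-8}$. In particular $I_n\le1/2400$.

Given $(S_n)$, the configurations in the blocks $B_n=\Lambda\cap[4n,4n+4)$ are independent, and the law of the one in $B_n$ depends only on $S_n$ and $S_{n+1}$. It can thus be realized as a function of $S_n$, $S_{n+1}$ and an independent uniform random variable $U_n$. Let $\EE'$ be the expectation under which all $S_n$ and $U_n$ are independent and $S_n$ has law $p_n$, and put $\xi_n=(S_n,U_n)$. Then $X_x$ is a function of $(\xi_n,\xi_{n+1})$ for $x\in B_n$.

Let $z\in\Lambda$ and $w\in\C$ with $|w|\le1/M$. Up to a positive factor,
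$$
\EE\Big[(1+wX_z)\,e^{(h,X)+\frac12(X,KX)}\Big]
$$
equals
$$
\EE'\exp\Big(\sum_nI_nS_nS_{n+1}+i\epsilon\sum_xb_xX_x+\frac{\epsilon^2}2\sum_{x,y}K_{xy}X_xX_y+\log(1+wX_z)\Big).
$$
Each summand in the exponent depends on at most four of the $\xi_n$. We have $\epsilon|B_{n-1}\cup B_n|\le8$. By \eqref{eq:gamma}, the supremum norms of the summands which involve a given $\xi_n$ therefore add up to at most
$$
\frac1{1200}+8r_0+8r_0\gamma+2|w|\le\frac1{400}.
$$
By Lemma \ref{lem:polymer} in Appendix B the expectation is not zero. The case $w=0$ gives $F\ne0$. It follows that $1+wm_z\ne0$ for all $|w|\le1/M$, and so $|m_z|\le M$.
\end{proof}

The second lemma is a maximum principle. In it $K$ is fixed and omitted from the notation.

\begin{lemma}\label{lem:flow}
Let $s_0\ge0$ and $R,\eta>0$. Suppose that
\begin{equation}\label{eq:flowhyp}
F(s,h)\neq0,\qquad|m_x(s,h)|\le M,\qquad|\im m_x(s,h)|\le\eta\qquad(x\in\Lambda)
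\end{equation}
holds for $s=s_0$ and all $h\in\TT_R$. Then, for every $t\ge0$, \eqref{eq:flowhyp} holds for $s=s_0+t$ and all $h\in\TT_{R-2\beta\gamma\eta t}$.
\end{lemma}
\begin{proof}
By iteration it is enough to prove this for $t\le t_0$, where $t_0>0$ may depend on $\Lambda$, $\epsilon$, $J$ and $\eta$, but not on $s_0$ or $R$.

\medskip
\noindent\underline{Step 1:} There is such a $t_0$ for which $F\ne0$ and $|\im m_x|\le2\eta$ on $[s_0,s_0+t_0]\times\TT_R$, and each derivative of $m$ is bounded on this set.

\medskip
The tube $\TT_R$ is invariant under real translations. So \eqref{eq:der} gives, for $h\in\TT_R$ and $a\in\{0,1\}^\Lambda$,
$$
\big|\langle e^{(a,X)}\rangle_{s_0,h}\big|=\Big|\frac{F(s_0,h+a)}{F(s_0,h)}\Big|\le e^{M\epsilon|\Lambda|}.
$$
The functions $e^{(a,X)}$, $a\in\{0,1\}^\Lambda$, form a basis of the space of functions on $\{\pm1\}^\Lambda$. Hence the norm of the functional $\langle\,\cdot\,\rangle_{s_0,h}$ is bounded by a constant depending only on $\Lambda$ and $\epsilon$. Passing from $s_0$ to $s_0+u$ multiplies the weight by $e^{u(X,JX)/2}=1+O(u)$. Therefore $F(s_0+u,h)/F(s_0,h)=1+O(u)$, and the functional changes by $O(u)$ in norm, uniformly in $s_0$, $R$ and $h$. The derivatives of $m$ are polynomials in expectations of fixed functions, so Step 1 follows.

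\medskip
\noindent\underline{Step 2:} The assertion holds for $t\le t_0$.

\medskip
By definition $\partial_sF=\frac12\sum_{y,z}J_{yz}\partial_y\partial_zF$. Together with \eqref{eq:der} this gives
\begin{equation}\label{eq:burgers}
\partial_sm_x=\frac12\sum_{y,z}J_{yz}\partial_y\partial_zm_x+\sum_z(Jm)_z\,\partial_zm_x .
\end{equation}
Since $J$ is positive semidefinite, there is a Brownian motion $B$ in $\R^\Lambda$ with covariance matrix $(J_{yz})$. For $h\in\TT_{R-2\beta\gamma\eta t}$ consider the equation
$$
dh_u=(Jm)(s_0+t-u,h_u)\,du+dB_u,\qquad h_0=h,\qquad0\le u\le t .
$$
By Step 1 the drift is bounded and Lipschitz on $\TT_R$. By \eqref{eq:gamma} and \eqref{eq:J} its imaginary part is at most $2\beta\gamma\eta$ in each component. The noise is real, so
$$
\|\im h_u\|_\infty\le\|\im h\|_\infty+2\beta\gamma\eta u<R .
$$
Thus the solution exists up to time $t$ and stays in $\TT_R$. The function $m_x$ is holomorphic in $h$. It\^o's formula and \eqref{eq:burgers} therefore show that $m_x(s_0+t-u,h_u)$ is a bounded martingale. Hence $m_x(s_0+t,h)$ is the mean of $m_x(s_0,h_t)$. The latter takes its values in the closed convex set $\{w\mid|w|\le M,\ |\im w|\le\eta\}$, and so does its mean.
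\end{proof}

\noindent{\it Proof of Theorem \ref{thm:zero}.}
Suppose that $A(s,r)$ holds for some $s\le1$ and $r\le1$, and put $\theta=r/(4M)$. We claim that
\begin{equation}\label{eq:imbound}
|\im m_x(s,h,K)|\le\eta:=(\chi+2)\theta r\qquad\text{if }h\in\TT_{\theta r},\ |K|_g<\theta^2r .
\end{equation}
Write $h=a+ib$. The function $\phi(w)=m_x(s,a+iwb,0)$ is analytic and bounded by $M$ for $|w|<1/\theta$. By Cauchy's estimates,
$$
|\phi(1)-\phi(0)-\phi'(0)|\le2M\theta^2 .
$$
At $w=0$ we have a ferromagnet in a real field, so $\phi(0)$ is real. By \eqref{eq:der}, (I3), (I1) and \eqref{eq:J},
$$
|\phi'(0)|\le\|b\|_\infty\,\chi_\Lambda\le(\chi+1)\theta r .
$$
Likewise, $w\mapsto m_x(s,h,wK)$ is analytic and bounded by $M$ for $|w|<\theta^{-2}$, so that $|m_x(s,h,K)-\phi(1)|\le2M\theta^2$. Since $4M\theta^2=\theta r$, we obtain \eqref{eq:imbound}.

We now apply Lemma \ref{lem:flow} with $R=\theta r$ to each $K$ with $|K|_g<\theta^2r$. For
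$$
0\le t\le t_*:=\big(1+4\beta\gamma(\chi+2)\big)^{-1}
$$
we have $R-2\beta\gamma\eta t\ge\theta r/2\ge\theta^2r$. Thus $A(s,r)$ implies $A(s+t,r^3/(4M)^2)$. The step $t_*$ does not depend on $r$. Starting from Lemma \ref{lem:start}, we reach $s=1$ after $\lceil1/t_*\rceil$ steps.

To prove \eqref{eq:complexchi}, note that $m(1,0,K)=0$ by the symmetry $X\to-X$. Let $c\in\C^\Lambda$ with $|c_y|=1$ for all $y$. The function $w\mapsto m_x(1,wc,K)$ is bounded by $M$ for $|w|<r$. Its derivative at zero, which is $\epsilon\sum_yc_y\langle X_xX_y\rangle_{1,0,K}$, is therefore bounded by $M/r$. A suitable choice of the phases $c_y$ gives \eqref{eq:complexchi}.
\qed

\section{Construction of the Analytic Eigenvector}
\label{sec:con}

The operators $H_\lambda$ form a holomorphic family of type (B), so $e^{-TH_\lambda}$ is an entire function of $\lambda$ \cite[Theorem IX.2.6]{K}. We shall obtain the eigenvector as the limit of
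$$
\psi_T(\lambda):=e^{-TH_\lambda}\Od/Z_T(\lambda).
$$

\begin{lemma}\label{lem:bounded}
For every $\lambda_0\in(-\lambda_c,\lambda_c)$ there are an open disc $D$ centered at $\lambda_0$ and a constant $C$ such that, for all $T\in4\N$ and $\lambda\in D$,
$$
Z_T(\lambda)\neq0,\qquad\|\psi_T(\lambda)\|^2\le e^C,\qquad|\langle\psi_T(\bar\lambda),\psi_T(\lambda)\rangle|\ge e^{-C}.
$$
\end{lemma}
\begin{proof}
Let $\beta=\lambda_0^2$, and let $r$ be given by Theorem \ref{thm:zero}. Choose $D$ so that $|\mu\mu'-\beta|<r$ for all $\mu,\mu'\in D$. Fix such $\mu,\mu'$, and put $\lambda_x=\mu$ for $x<0$ and $\lambda_x=\mu'$ for $x\ge0$. For $u\in[0,1]$ consider
$$
\mathcal Z(u):=\EE\exp\Big(\frac{\epsilon^2}2\sum_{x,y\in\Lambda}\lambda_x\lambda_y\,g^u(x,y)X_xX_y\Big).
$$
This is $F(1,0,K)$ for $J=\beta g^u$ and $K_{xy}=(\lambda_x\lambda_y-\beta)g^u(x,y)$. Hence $\mathcal Z(u)\ne0$ for small $\epsilon$. For $x<0\le y$ we have $g(y-x)\le g(x)$, so that \eqref{eq:complexchi} gives
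$$
\Big|\frac{\mathcal Z'(u)}{\mathcal Z(u)}\Big|=\Big|\mu\mu'\epsilon^2\sum_{x<0\le y}g(y-x)\langle X_xX_y\rangle_{1,0,K}\Big|\le(\beta+r)\,\kappa\,\frac Mr=:C .
$$
Therefore $e^{-C}\le|\mathcal Z(1)/\mathcal Z(0)|\le e^C$.

Now $\mathcal Z(0)$ is the product of a function of $\mu$ and a function of $\mu'$, neither of which vanishes on $D$. As $\epsilon\to0$, both factors converge locally uniformly to $Z_T$, and $\mathcal Z(1)$ converges to $\langle\Od,e^{-TH_\mu}e^{-TH_{\mu'}}\Od\rangle$. Here we use Lemma \ref{lem:fk}, which extends to complex $\mu,\mu'$ because both sides are entire. Since $Z_T(\lambda_0)>0$, Hurwitz's theorem shows that $Z_T$ has no zero in $D$. It follows that
$$
e^{-C}\le|\langle\psi_T(\bar\mu),\psi_T(\mu')\rangle|\le e^C .
$$
The choices $(\mu,\mu')=(\bar\lambda,\lambda)$ and $(\mu,\mu')=(\lambda,\lambda)$ complete the proof.
\end{proof}

\begin{proposition}\label{prop:analytic}
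Assertion (a) of Theorem \ref{thm:main1} holds.
\end{proposition}
\begin{proof}
Let $U$ be the union of the discs of Lemma \ref{lem:bounded}. It is connected and invariant under conjugation. The functions $\psi_T$, $T\in4\N$, are analytic on $U$ and locally uniformly bounded. For $\lambda\in(-\lambda_c,\lambda_c)$ we have $\rho(\lambda)>0$ by Lemma \ref{lem:basic} and Proposition \ref{prop:overlap}. By the spectral theorem, $\psi_T(\lambda)$ then converges in norm to the ground state whose scalar product with $\Od$ is one. Vitali's theorem for vector valued functions \cite[Theorem 3.14.1]{HiPh} shows that $\psi_T$ converges locally uniformly on $U$ to an analytic function $\psi$, and $\langle\Od,\psi\rangle=1$.

Define the analytic function $E(\lambda):=\langle H_{\bar\lambda}\Od,\psi(\lambda)\rangle$. On $(-\lambda_c,\lambda_c)$ it is the ground state energy, which is simple by Proposition \ref{prop:overlap}. For $\phi\in D(H_0)$ the identity
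$$
\langle H_{\bar\lambda}\phi,\psi(\lambda)\rangle=E(\lambda)\langle\phi,\psi(\lambda)\rangle
$$
holds on this interval, and hence on $U$. Since $H_{\bar\lambda}^*=H_\lambda$, we conclude that $\psi(\lambda)\in D(H_0)$ and $H_\lambda\psi(\lambda)=E(\lambda)\psi(\lambda)$. Finally, $\langle\psi(\bar\lambda),\psi(\lambda)\rangle\ne0$ on $U$ by Lemma \ref{lem:bounded}. Thus
$$
P(\lambda):=\frac{|\psi(\lambda)\rangle\langle\psi(\bar\lambda)|}{\langle\psi(\bar\lambda),\psi(\lambda)\rangle}
$$
is an analytic family of rank one projections. It commutes with $H_\lambda$ and satisfies $P(\lambda)^*=P(\bar\lambda)$.
\end{proof}

\section{Infrared Bounds}
\label{sec:inf}

In this section $\lambda\ne0$ is real, and we assume that $H:=H_\lambda$ has a normalized ground state $\psi$ with energy $E$. We do not assume that $\chi(\lambda)$ is finite. We write $G=G_\lambda$ and
$$
\Sigma(\ell):=\int_0^\ell G(t)\,dt .
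$$

By Proposition \ref{prop:overlap} we can choose the phase of $\psi$ so that $e^{-T(H-E)}\Od\to\rho^{1/2}\psi$, with $\rho>0$. Lemma \ref{lem:fk} then gives
\begin{equation}\label{eq:spectral}
G(t)=\langle\sigma_x\psi,e^{-|t|(H-E)}\sigma_x\psi\rangle=\int_{[0,\infty)}e^{-|t|y}\,d\nu(y)
\end{equation}
with a probability measure $\nu$. Let $N$ be the number operator. The parity $\sigma_z\otimes(-1)^N$ commutes with $H$ and anticommutes with $\sigma_x$. As $E$ is simple, it follows that $\nu(\{0\})=|\langle\psi,\sigma_x\psi\rangle|^2=0$. Thus $G(t)$ decreases to zero as $|t|\to\infty$, and
\begin{equation}\label{eq:cesaro}
\Sigma(\ell)/\ell\to0\qquad(\ell\to\infty).
\end{equation}
Moreover $G(t)=(2\pi)^{-1}\int e^{ipt}\widehat G(p)\,dp$, where $\widehat G(p)=\int2y(y^2+p^2)^{-1}d\nu(y)$ is nonnegative, integrable, and continuous for $p\ne0$.

Let $\LL c:=2\kappa c-g*c$. This operator acts in Fourier space as multiplication by
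$$
L(p):=\int_\R(1-\cos pt)\,g(t)\,dt,
$$
which is strictly positive for $p\ne0$. The next lemma is a version of the infrared bound of \cite{FSS76}; see also \cite{SD85} for the continuum model. We derive it directly from the Hamiltonian.

\begin{lemma}\label{lem:ir}
$\beta L(p)\widehat G(p)\le1$ for all $p\ne0$.
\end{lemma}
\begin{proof}
Let $c\in\R$ and $v_n=1_{\{\omega\ge1/n\}}v$. The shift $a(k)\to a(k)-c\lambda v_n(k)/\omega(k)$ is unitarily implemented. It transforms $H$ into
$$
H-c\lambda\Phi(v_n)+\beta\|\omega^{-1/2}v_n\|^2(c^2-2c\sigma_x).
$$
Letting $n\to\infty$ on $D(H_0)$, we find
$$
H^{[c]}:=H-c\lambda\Phi(v)+\beta\kappa(c^2-2c\sigma_x)\ge E .
$$

Now let $c(\cdot)$ be a real step function supported in $[-T_0,T_0]$, and let $T>T_0$. Consider the ordered product of the semigroups generated by $H^{[c(t)]}$, $-T\le t\le T$. Its expectation in $\Od$ is at most $e^{-2T_0E}\|e^{-(T-T_0)H}\Od\|^2$. We evaluate this expectation by Lemma \ref{lem:fk}, with $Y=\lambda(X-c)$ and $b=-2\beta\kappa c$, and divide by $Z_{2T}$. The result is
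$$
\exp\Big(-\frac\beta2\int c\,\LL c\Big)\Big\langle\exp\Big(\beta\int_{-T}^TX_t\,(\LL c)(t)\,dt\Big)\Big\rangle_T\le e^{-2T_0E}\,\frac{Z_{2T-2T_0}}{Z_{2T}} .
$$
The right side tends to one as $T\to\infty$. On the left we use the symmetry $X\to-X$ and $\cosh y\ge1+y^2/2$. Since $\LL c$ is integrable, we obtain
$$
1+\frac{\beta^2}2\iint G(s-t)(\LL c)(s)(\LL c)(t)\,ds\,dt\le\exp\Big(\frac\beta2\int c\,\LL c\Big).
$$
Replacing $c$ by $\theta c$ and letting $\theta\to0$ yields
$$
\beta\int L^2\,\widehat G\,|\widehat c\,|^2\,dp\le\int L\,|\widehat c\,|^2\,dp .
$$
Both sides are continuous in the norm of $L^1\cap L^2$, so the inequality extends to real Schwartz functions $c$. The lemma follows by concentrating $\widehat c$ near $\pm p$.
\end{proof}

The second bound uses that $\psi$ is a vector in Fock space.

\begin{lemma}\label{lem:soft}
As $\ell\to\infty$,
$$
\delta(\ell):=\frac{\Sigma(\ell)}\ell\int_0^\ell t\,g(t)\,dt\longrightarrow0 .
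$$
\end{lemma}
\begin{proof}
By \eqref{eq:cesaro} we may assume that $\int_0^\infty tg(t)\,dt=\infty$. Let $w_\ell=\int_0^\ell e^{-s\omega}v\,ds$. Then
$$
\|w_\ell\|^2=\iint_{[0,\ell]^2}g(s+t)\,ds\,dt\ge\int_0^\ell tg(t)\,dt\longrightarrow\infty,
$$
whereas $\|1_{\{\omega\ge\eta\}}w_\ell\|\le\|v\|/\eta$ for every $\eta>0$. So the unit vectors $\zeta_\ell=w_\ell/\|w_\ell\|$ converge weakly to zero. The function $q_\ell(t)=\langle\zeta_\ell,e^{-|t|\omega}v\rangle$ is nonnegative, and $\int_0^\ell q_\ell=\|w_\ell\|$.

Consider the positive semidefinite form
$$
Q(q,q')=\iint_{[0,\ell]^2}G(s-t)q(s)q'(t)\,ds\,dt .
$$
For $s\in[0,\ell]$, the integral $\int_0^\ell G(s-t)\,dt=\Sigma(s)+\Sigma(\ell-s)$ lies between $\Sigma(\ell)$ and $2\Sigma(\ell)$, because $G$ is decreasing. By the Cauchy--Schwarz inequality,
$$
Q(q_\ell,q_\ell)\ge\frac{Q(q_\ell,1)^2}{Q(1,1)}\ge\frac{\|w_\ell\|^2\,\Sigma(\ell)^2}{2\ell\,\Sigma(\ell)}\ge\frac{\delta(\ell)}2 .
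$$

Suppose that $\delta(\ell_n)\ge c>0$ along a sequence $\ell_n\to\infty$. By \eqref{eq:mono} we can choose $T_n\ge n$ such that
$$
W_n:=\lambda\int_{-T_n}^{T_n}q_{\ell_n}(t)X_t\,dt
$$
satisfies $\langle W_n^2\rangle_{T_n}\ge\beta c/4$. The numbers $\theta_n:=\langle W_n^2\rangle_{T_n}^{-1/2}$ are then bounded. Since $q_{\ell_n}\ge0$, (I2) gives $\langle W_n^4\rangle_{T_n}\le3\langle W_n^2\rangle_{T_n}^2$. Hence
\begin{equation}\label{eq:cos}
\langle\cos\theta_nW_n\rangle_{T_n}\le1-\frac12+\frac3{24}=\frac58 .
\end{equation}
On the other hand, by Lemma \ref{lem:fk},
$$
\langle\cos\theta_nW_n\rangle_{T_n}=\big\langle\phi_n,e^{\theta_n^2/2}e^{i\theta_n\Phi(\zeta_{\ell_n})}\phi_n\big\rangle,\qquad\phi_n:=\frac{e^{-T_nH}\Od}{\|e^{-T_nH}\Od\|}.
$$
We have $\phi_n\to\psi$ in norm. The operators $e^{\theta_n^2/2}e^{i\theta_n\Phi(\zeta_{\ell_n})}$ are uniformly bounded. They converge weakly to the identity, as one sees on exponential vectors from \eqref{eq:weyl} and the weak convergence $\theta_n\zeta_{\ell_n}\to0$. So the left side of \eqref{eq:cos} tends to one, which is a contradiction.
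\end{proof}

\section{A Finite Volume Criterion}
\label{sec:fin}

For real $\lambda$ and $0<a<\ell$, let $S=[0,\ell]$ and
\begin{multline*}
\varphi_\lambda(\ell,a):=2G_\lambda(a)+2G_\lambda(\ell-a)\\
+\lambda^2\int_Sdx\int_{\R\setminus S}dy\ g(x-y)\big(G_\lambda(x-a)+G_\lambda(y-a)\big).
\end{multline*}
The following lemma adapts the argument of Simon \cite{S80} to the continuum.

\begin{lemma}\label{lem:simon}
If $\varphi_\lambda(\ell,a)<1$ for some $\ell$ and $a$, then $\chi(\lambda)<\infty$.
\end{lemma}
\begin{proof}
Suppose that we add to a finite ferromagnet in zero field a bond $xy$ of strength $I$, and put $\tau=\tanh I$. Then $\langle X_oX_z\rangle$ is replaced by
\begin{multline*}
\frac{\langle X_oX_z\rangle+\tau\langle X_oX_zX_xX_y\rangle}{1+\tau\langle X_xX_y\rangle}\\
\le\langle X_oX_z\rangle+\tau\big(\langle X_oX_x\rangle\langle X_yX_z\rangle+\langle X_oX_y\rangle\langle X_xX_z\rangle\big),
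\end{multline*}
where we used (I1) and (I2).

Let $o\in\Lambda$ and $S_o=[o-a,o-a+\ell]$. Remove from the lattice model all bonds between $\Lambda\cap S_o$ and $\Lambda\setminus S_o$. This makes $\langle X_oX_z\rangle=0$ for $z\notin S_o$. Now restore these bonds one at a time, and bound the intermediate two point functions by $G_\Lambda$, using (I1). Summation over $z$ gives
$$
\epsilon\sum_zG_\Lambda(o,z)\le\ell+\epsilon+\chi_\Lambda\sum_{xy}\tau_{xy}\big(G_\Lambda(o,x)+G_\Lambda(o,y)\big),
$$
where the last sum runs over the removed bonds. At most two of them belong to the nearest neighbor chain, and for these we use $\tau_{xy}\le1$. For the others $\tau_{xy}\le\epsilon^2\lambda^2g(x-y)$. We maximize over $o$, let $\epsilon\to0$, and use $G_T(s,t)\le G_\lambda(s-t)$. This gives $\chi_T\le\ell+\chi_T\,\varphi_\lambda(\ell,a)$. Since $\chi_T$ is finite, it follows that $\chi_T\le\ell/(1-\varphi_\lambda(\ell,a))$ for all $T$.
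\end{proof}

\begin{proposition}\label{prop:sharp}
Let $\lambda\ne0$ be real, and suppose that $H_\lambda$ has a ground state. Then $\chi(\lambda')<\infty$ whenever $|\lambda'|<|\lambda|$. If (H1) holds, then also $\chi(\lambda)<\infty$.
\end{proposition}
\begin{proof}
We use the notation of Section \ref{sec:inf}, and we average the criterion over $a$. Put
\begin{align*}
A_\ell&:=\frac1\ell\int_Sda\int_Sdx\int_{\R\setminus S}dy\ g(x-y)\,G(x-a),\\
B_\ell&:=\frac1\ell\int_Sda\int_Sdx\int_{\R\setminus S}dy\ g(x-y)\,G(y-a).
\end{align*}
For $|\lambda'|\le|\lambda|$ we have $G_{\lambda'}\le G$, and therefore
\begin{equation}\label{eq:average}
\frac1\ell\int_0^\ell\varphi_{\lambda'}(\ell,a)\,da\le\frac{4\Sigma(\ell)}\ell+\lambda'^2(A_\ell+B_\ell).
\end{equation}

\noindent\underline{Step 1:} $B_\ell\to0$ as $\ell\to\infty$.

\medskip
By reflection symmetry,
$$
B_\ell=\frac2\ell\int_0^\infty dy\,\Big(\int_y^{y+\ell}G\Big)\Big(\int_y^{y+\ell}g\Big).
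$$
The region $y\le\ell$ contributes at most $2\ell^{-1}\Sigma(2\ell)\int_0^{2\ell}tg(t)\,dt=4\delta(2\ell)$. Since $G$ and $g$ are decreasing, we have $\delta(y)\ge y^2G(y)g(y)/2$. So the region $y\ge\ell$ contributes at most
$$
2\ell\int_\ell^\infty G(y)g(y)\,dy\le4\sup_{y\ge\ell}\delta(y).
$$
Step 1 now follows from Lemma \ref{lem:soft}.

\medskip
\noindent\underline{Step 2:} $\lambda^2(A_\ell-B_\ell)\le1$.

\medskip
Let $c=1_S$. Then $(\LL c)(x)=\int_{\R\setminus S}g(x-y)\,dy$ for $x\in S$, and $(\LL c)(y)=-\int_Sg(x-y)\,dx$ for $y\notin S$. By Lemma \ref{lem:ir},
$$
\ell(A_\ell-B_\ell)=\iint c(a)\,G(a-x)\,(\LL c)(x)\,da\,dx=\frac1{2\pi}\int\widehat G\,L\,|\widehat c\,|^2\,dp\le\frac\ell{\lambda^2}.
$$

By Steps 1 and 2 and \eqref{eq:cesaro}, the limit superior of \eqref{eq:average} as $\ell\to\infty$ is at most $\lambda'^2/\lambda^2$. If $|\lambda'|<|\lambda|$, then Lemma \ref{lem:simon} applies for some $\ell$ and $a$. This proves the first assertion.

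\medskip
\noindent\underline{Step 3:} If (H1) holds, then $\liminf_{\ell\to\infty}A_\ell=0$.

\medskip
Let $\bar g(\ell)=\int_\ell^\infty g$. We have $\int_SG(x-a)\,da\le2\Sigma(\ell)$ for $x\in S$, and
$$
\int_Sdx\int_{\R\setminus S}dy\ g(x-y)=2\int_0^\ell tg(t)\,dt+2\ell\,\bar g(\ell).
$$
Hence $A_\ell\le4\delta(\ell)+4\Sigma(\ell)\bar g(\ell)$. By (H1),
$$
\int_0^\infty t^{2\alpha}g(t)\,dt=\Gamma(1+2\alpha)\,\|\omega^{-1/2-\alpha}v\|^2<\infty .
$$
So the positive function $\ell^\alpha\bar g(\ell)$ tends to zero. Its derivative is therefore negative at arbitrarily large $\ell$, which means that $\alpha\bar g(\ell)<\ell g(\ell)$ there. Since $\delta(\ell)\ge\ell g(\ell)\Sigma(\ell)/2$, we have $A_\ell\le(4+8/\alpha)\delta(\ell)$ for these $\ell$. Step 3 follows from Lemma \ref{lem:soft}.

By Steps 1 and 3 and \eqref{eq:cesaro}, the right side of \eqref{eq:average} with $\lambda'=\lambda$ is less than one for some $\ell$. The second assertion follows from Lemma \ref{lem:simon}.
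\end{proof}

\section{Proving the Main Theorems}
\label{sec:pro}

\noindent{\it Proof of Theorem \ref{thm:main1}.}
The lower bound on $\lambda_c$ is part of Lemma \ref{lem:basic}, and (a) is Proposition \ref{prop:analytic}. If $H_\lambda$ has a ground state, then $|\lambda|\le\lambda_c$ by Proposition \ref{prop:sharp}. This is (b).
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm:main2}.}
(a) We have $\chi(\pm\lambda_c)=\infty$ by Lemma \ref{lem:basic}(a). So Proposition \ref{prop:sharp} excludes a ground state.

(b) Below, $C$ denotes constants which do not depend on $\lambda$. For the given $v$,
$$
g(t)=4\pi\int_0^{1/2}\frac{e^{-|t|\omega}}{\log^2\omega}\,d\omega,\qquad\kappa=\frac{4\pi}{\log2},
$$
so (H0) holds. Splitting the integral at $\omega=t^{-1/2}$ shows that $tg(t)\le C/\log^2t$ for $t\ge4$. Furthermore,
\begin{align*}
L(p)&=4\pi\int_0^{1/2}\frac{2p^2}{\omega(\omega^2+p^2)}\,\frac{d\omega}{\log^2\omega}\\
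&\ge4\pi\int_0^{\min(|p|,1/2)}\frac{d\omega}{\omega\log^2\omega}=\frac{4\pi}{\log\max(2,1/|p|)} .
\end{align*}
Let $0<\lambda<\lambda_c$. Then $H_\lambda$ has a ground state, and Lemma \ref{lem:ir} gives, for $\ell\ge2$,
\begin{equation}\label{eq:log}
\beta\,\Sigma(\ell)\le\frac{e\beta}2\int_\R e^{-|t|/\ell}G(t)\,dt=\frac{e\beta}{2\pi}\int_\R\frac{\ell\,\widehat G(p)}{1+\ell^2p^2}\,dp\le C\log\ell .
\end{equation}
By \eqref{eq:mono} we have $\Sigma(2)\ge\int_0^2e^{-2t}dt$. So \eqref{eq:log} bounds $\beta$, and hence $\lambda_c<\infty$. An integration by parts and \eqref{eq:log} yield
$$
\beta\int_0^\infty tg(t)G(t)\,dt\le\beta\kappa\,\Sigma(4)+C\int_4^\infty\frac{\beta\,\Sigma(t)}{t\log^3t}\,dt\le C .
$$
By Lemma \ref{lem:basic}(b), $Z_{2T}(\lambda)/Z_T(\lambda)^2\le e^C$ for all $T$ and all $0<\lambda<\lambda_c$. For fixed $T$ this quotient is continuous and even in $\lambda$, so the bound persists at $\pm\lambda_c$. By Proposition \ref{prop:overlap}, $H_{\pm\lambda_c}$ has a ground state.
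\qed

\bigskip
\noindent{\it Proof of Corollary \ref{cor:main}.}
The first two statements combine Theorem \ref{thm:main1}, Theorem \ref{thm:main2}(a) and Lemma \ref{lem:basic}(a). If $v/\omega\in\hh$, then a ground state exists for every real $\lambda$. This is well known \cite{G00} and is also contained in Lemma \ref{lem:basic}(b). Theorem \ref{thm:main1}(b) then forces $\lambda_c=\infty$.
\qed

\section*{Appendix A: The Feynman--Kac Formula}

\noindent{\it Proof of Lemma \ref{lem:fk}.}
The vectors $e_\pm=2^{-1/2}\binom{\pm1}{1}$ satisfy
$$
\sigma_xe_\pm=\pm e_\pm,\qquad-\sigma_ze_\pm=e_\mp,\qquad\binom01=2^{-1/2}(e_++e_-).
$$
In this basis $-(\sigma_z+1)$ is the generator of $X$. We expand each semigroup in a Dyson series in the bounded operator $-\sigma_z$. The left side of the formula then becomes the expectation of $e^{-\int bX}$ times the vacuum expectation of the ordered product of the semigroups generated by $H_f+Y_t\Phi(v)$. An inserted $\sigma_x$ becomes $X_{t_j}$.

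For a fixed path, this product can be computed on the exponential vectors $\mathcal E(f)=e^{a^*(f)}\Omega$. For $y\in\R$,
$$
e^{-s(H_f+y\Phi(v))}\mathcal E(f)=\exp\Big(-y\int_0^s\langle v,f_{s'}\rangle\,ds'\Big)\mathcal E(f_s),
$$
where $f_s=e^{-s\omega}f-y\int_0^se^{-s'\omega}v\,ds'$. This is checked by differentiation for $f\in D(\omega)$, and it extends by continuity. Moreover,
\begin{equation}\label{eq:weyl}
e^{i\Phi(\zeta)}\mathcal E(f)=e^{-\|\zeta\|^2/2+i\langle\zeta,f\rangle}\,\mathcal E(f+i\zeta).
\end{equation}
Starting from $\Omega=\mathcal E(0)$ and using $\langle\Omega,\mathcal E(f)\rangle=1$, we obtain the factor $\exp(\iint_{s<t}g(t-s)Y_sY_t\,ds\,dt)$. An inserted $e^{i\Phi(\zeta)}$ contributes the additional factor stated in the lemma.
\qed

\section*{Appendix B: A Polymer Estimate}

The following is a standard high temperature estimate, see for instance \cite[Chapter 5]{FV17}. We prove it in the form which we use.

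\begin{lemma}\label{lem:polymer}
Let $(\xi_n)$ be a finite family of independent random variables. Let $(V_j)$ be a finite family of bounded complex random variables, where $V_j$ is a function of $(\xi_n)_{n\in A_j}$ and $1\le|A_j|\le4$. If $\sum_{j:\,n\in A_j}\|V_j\|_\infty\le1/400$ for every $n$, then $\EE\exp(\sum_jV_j)\ne0$.
\end{lemma}
\begin{proof}
Put $f_j=e^{V_j}-1$ and $z_j=16\|f_j\|_\infty$, so that $\sum_{j:\,n\in A_j}z_j\le2/25$. Call a set $\mathcal C$ of indices a cluster at $n$ if it is empty, or if the sets $A_j$, $j\in\mathcal C$, form a connected family under overlap whose union $A(\mathcal C)$ contains $n$. Let $s_k$ be the maximum over $n$ of $\sum_{\mathcal C}\prod_{j\in\mathcal C}z_j$, where the sum runs over the clusters at $n$ with at most $k$ elements.

Remove from a cluster at $n$ all $j$ with $n\in A_j$. Each connected piece of what remains is a cluster at some point of $A_j\setminus\{n\}$, for some removed $j$, and different pieces belong to different points. Hence
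$$
s_{k+1}\le\max_n\prod_{j:\,n\in A_j}(1+z_js_k^3)\le\exp(2s_k^3/25).
$$
Since $s_0=1$, induction gives $s_k\le3/2$ for all $k$.

For a set $D$ of sites let $Z_D=\EE\prod_{j:\,A_j\subset D}(1+f_j)$. We show by induction on $|D|$ that $Z_D\ne0$ and $|Z_{D\setminus\{n\}}|\le2|Z_D|$ for $n\in D$. Expand the product and sort the terms by the cluster at $n$. By independence,
$$
Z_D-Z_{D\setminus\{n\}}=\sum_{\mathcal C}\EE\Big[\prod_{j\in\mathcal C}f_j\Big]Z_{D\setminus A(\mathcal C)},
$$
where $\mathcal C$ runs over the nonempty clusters at $n$ with $A(\mathcal C)\subset D$. The induction hypothesis gives $|Z_{D\setminus A(\mathcal C)}|\le16^{|\mathcal C|}|Z_{D\setminus\{n\}}|$. So the right side is at most $\frac12|Z_{D\setminus\{n\}}|$ in modulus, which completes the induction.
\end{proof}

\end{document}
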